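\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Sp{{\mathbb S}}
\def\OO{{\cal O}}
\def\tw{{\textstyle\bigwedge}}
\def\Gr{\mathop{\rm Gr}\nolimits}
\def\rk{\mathop{\rm rank}\nolimits}
\def\proof{\noindent{\bf Proof:} }
\def\endproof{{\unskip\nobreak\hfill$\square$\bigbreak}}
\def\step#1{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Non--vanishing for Koszul cohomology via vector bundles of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach Koszul classes to vector bundles of any rank on a smooth projective variety and determine when they vanish. In particular $K_{n-3,1}(X,\det E)\ne0$ for every indecomposable, globally generated bundle $E$ with $h^0(E)=n$ and $2\le\rk E\le n-2$. The index $n-3$ is optimal. The classes come from pure spinors, and every Koszul class of rank $p+3$ arises from a spinor after a twist.
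\end{abstract}

\section{Introduction}

Let $X$ be a smooth connected complex projective variety and $L$ a line bundle on $X$. Which geometric data force the Koszul group $K_{p,1}(X,L)$ to be nonzero? The classical answer is the theorem of Green and Lazarsfeld \cite[Appendix]{Green}. It can be phrased as follows: if $E=L_1\oplus L_2$ with $h^0(L_i)\ge2$, then
\begin{equation}
\label{eq: main}
K_{n-3,1}(X,\det E)\ne0,\qquad n=h^0(X,E).
\end{equation}
Koh and Stillman \cite{KS} and Voisin \cite{Voisin} extended the construction behind this result, using skew--symmetric matrices and rank two bundles respectively. Aprodu and Nagel \cite[Theorem 3.1]{AN} gave a criterion for Voisin's class on a curve to be nonzero, namely that a certain extension does not split.

\medskip
The {\em rank} of a class in $K_{p,1}(X,L)$ is the least dimension of a subspace $W\subset H^0(X,L)$ for which the class has a representative in $\tw^pW\otimes H^0(X,L)$. All the above classes have rank at most $p+2$. Conversely, classes of rank $p+2$ on a curve come from rank two bundles \cite{Bothmer}, \cite[Theorem 3.4]{AN}. This dictionary has since been used in Brill--Noether theory \cite{FO} and in the study of canonical curves \cite{Kemeny2}.

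\medskip
We show in this note that (\ref{eq: main}) holds for bundles of every rank. {\em Let $E$ be globally generated, without trivial summand, of rank $r$ with $2\le r\le n-2$. Then (\ref{eq: main}) holds unless $E$ is pulled back from $\P^1$} (Corollary \ref{cor: main}). The index $n-3$ is optimal for every pair $(r,n)$. Dividing $E$ by $r-2$ sections and applying the rank two theory only reaches the index $n-r-1$. In fact there are curves on which no class of rank $\le p+2$ exists in roughly the upper half of our range (Proposition \ref{prop: new}).

\medskip
The results are proved in Section \ref{section: main}. We work with maps to a spinor variety, of which maps to a Grassmannian are a special case. Theorem \ref{thm: criterion} extends the criterion of Aprodu and Nagel to this setting. Theorem \ref{thm: general} removes its hypothesis on $W$ and lists all the exceptions, and Theorem \ref{thm: bundles} is the resulting statement for vector bundles. Theorem \ref{thm: converse} is the converse for classes of rank $p+3$. Finally we return to rank two. Under a hypothesis on the subpencils of $E$, Theorem \ref{thm: injective} gives $\binom{2p+1}{p-1}$ independent classes where \cite{AN} gives one.

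\medskip
Two special cases should be mentioned. For $p=2$, the link between syzygies of rank five and the spinor tenfold is due to Eusen and Schreyer \cite{ES}; see also \cite{BothmerMukai}. For Lazarsfeld--Mukai bundles on $K3$ surfaces \cite{Laz}, one obtains (\ref{eq: main}) by applying the Green--Lazarsfeld theorem to a curve in $|\det E|$ and then Green's hyperplane section theorem \cite{Green}. That argument needs the vanishing of $H^1(X,\OO_X)$, so it does not apply to curves of positive genus.

\section{Preliminaries}

Throughout, $V=H^0(X,L)$ and $p\ge1$. For a vector space $A$, we write $\P(A)$ for the space of lines in $A$ and $i_u$ for contraction with $u\in A^\vee$. An element $a\in A\otimes V$ is viewed both as a section of $A\otimes L$ and as a linear map $V^\vee\to A$, $\xi\mapsto a(\xi)$. Its {\em coefficient space} is the image of $A^\vee\to V$.

\subsection{Koszul classes as exterior forms}
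\label{subsec: forms}

The group $K_{p,1}(X,L)$ is a subspace of
$$
C_p(V)=(\tw^pV\otimes V)/\tw^{p+1}V .
$$
The Koszul differential embeds $C_p(V)$ in $\tw^{p-1}V\otimes S^2V$, and $K_{p,1}(X,L)$ consists of the elements that map to zero in $\tw^{p-1}V\otimes H^0(X,L^2)$. Contracting with elements of $V^\vee$, one sees that $K_{p,1}\ne0$ implies $K_{j,1}\ne0$ for $1\le j\le p$.

\medskip
Let $H$ be a vector space of dimension $p+k$, and fix an isomorphism $\tw^{p+k}H\cong\C$. Take $w\in H\otimes V$, with coefficient space $W$, and $\omega\in\tw^kH\otimes V$. The multilinear form $w(\xi_1)\wedge\ldots\wedge w(\xi_p)\wedge\omega(\xi)$ is an element of $\tw^pW\otimes V$. Let $\gamma(w,\omega)$ be its class in $C_p(V)$. Up to a nonzero constant, its image in $\tw^{p-1}V\otimes S^2V$ is
\begin{equation}
\label{eq: Gamma}
(\xi_1,\ldots,\xi_{p-1};\xi)\longmapsto
w(\xi_1)\wedge\ldots\wedge w(\xi_{p-1})\wedge w(\xi)\wedge\omega(\xi).
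\end{equation}
So $\gamma(w,\omega)\in K_{p,1}(X,L)$ if $w\wedge\omega$ vanishes on $X$. Conversely, every Koszul cycle in $\tw^pW\otimes V$ with $\dim W=p+k$ has this form: take $H=W^\vee$, let $w$ be the inclusion of $W$ in $V$, and use $\tw^pW\cong\tw^kH$. The cycle condition then says that $w\wedge\omega=0$ on $X$. These are the equations of the generic syzygy schemes of \cite{Bothmer}.

\begin{lemma}
\label{lemma: zero}
Let $u_1,\ldots,u_c$ be a basis of $\{u\in H^\vee: i_uw=0\}$, and suppose that $c<k$. If $\gamma(w,\omega)=0$, there is a constant $\eta\in\tw^{k-c-1}H$ such that $i_{u_1}\cdots i_{u_c}\omega=w\wedge\eta$.
\end{lemma}

\proof
The space $H_1=w(V^\vee)$ is the common kernel of the $u_j$, and $\omega'=i_{u_1}\cdots i_{u_c}\omega$ lies in $\tw^{k-c}H_1\otimes V$. Contracting (\ref{eq: Gamma}) with all the $u_j$ gives
$$
w(\xi_1)\wedge\ldots\wedge w(\xi_{p-1})\wedge w(\xi)\wedge\omega'(\xi)=0
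$$
in the top exterior power of $H_1$. Hence $w(\xi)\wedge\omega'(\xi)=0$ for all $\xi\in V^\vee$. The complex $(\tw^\bullet H_1\otimes{\rm Sym}\,V,\,w\wedge-)$ is the Koszul complex of a basis of $W$, so it is exact below the top degree. Thus $\omega'=w\wedge\eta$, and $\eta$ can be taken constant by homogeneity.
\endproof

\subsection{The method of Voisin}
\label{subsec: Voisin}

Let $E$ have rank two and determinant $L$, and let $T\subset H^0(X,E)$ have dimension $p+3$. The determinant map $d:\tw^2T\to V$ is an element $m\in\tw^2T^\vee\otimes V$. For $0\ne t\in T$ choose $e\in T^\vee$ with $e(t)=1$, and put
$$
w=i_tm\in t^\perp\otimes V,\qquad \omega=m-e\wedge w\in\tw^2t^\perp\otimes V .
$$
The coefficient space $W$ of $w$ is the image of $d_t=d(t\wedge-):T\to V$. Since $m\wedge m=0$ on $X$, we obtain a class $\gamma_t=\gamma(w,\omega)\in K_{p,1}(X,L)$. This is Voisin's class \cite{Voisin}, denoted $\gamma(W,t)$ in \cite{AN} when $\dim W=p+2$. Trivialise $\tw^{p+2}t^\perp$ by means of $e$ and a fixed volume form on $T$. Then, up to a constant, (\ref{eq: Gamma}) becomes
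\begin{equation}
\label{eq: Voisin}
i_tm(\xi_1)\wedge\ldots\wedge i_tm(\xi_{p-1})\wedge m(\xi)\wedge m(\xi)\in\tw^{p+3}T^\vee .
\end{equation}
Therefore $t^{p-1}\mapsto\gamma_t$ defines a linear map
$$
\nu:S^{p-1}T\otimes\det T\to K_{p,1}(X,L).
$$

\subsection{The method of pure spinors}
\label{subsec: spinors}

Now let $\dim H=n=p+3$. Give $Q=H\oplus H^\vee$ the quadratic form $(h,u)\mapsto u(h)$, and let $q=(h,u)$ act on $\tw^\bullet H$ by $q\cdot\psi=h\wedge\psi+i_u\psi$. A nonzero $\psi$ is {\em pure} if its annihilator $N_\psi\subset Q$ is a maximal isotropic subspace. We use the following standard facts \cite[Chapters II and III]{Chevalley}.
\begin{enumerate}
\item[(S1)] The pure spinors are the nonzero multiples of the elements $h_1\wedge\ldots\wedge h_r\wedge\exp(\eta)$, where $r\ge0$, the $h_j\in H$ are independent and $\eta\in\tw^2H$. For such a spinor, $N_\psi\cap H=\langle h_1,\ldots,h_r\rangle$.
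\item[(S2)] The odd pure spinors form a projective variety $\Sp\subset\P(\tw^{\rm odd}H)$. It is homogeneous under the connected group $G={\rm Spin}(Q)$, and $N_{g\psi}=gN_\psi$. The operators $1+i_ui_{u'}$ with $u,u'\in H^\vee$ belong to $G$.
\item[(S3)] The annihilators of two distinct points of $\Sp$ meet in dimension at most $n-2$. The locus in $\Sp$ where the component $\psi_1\in H$ vanishes, that is, where $\dim(N_\psi\cap H)\ge3$, has codimension three.
\item[(S4)] A non-isotropic $q\in Q$ induces an isomorphism $\tw^{\rm even}H\to\tw^{\rm odd}H$. It preserves purity and transforms annihilators by the reflection in $q$.
\end{enumerate}
By (S1), an odd pure spinor $\psi=\psi_1+\psi_3+\ldots$ satisfies $\psi_1\wedge\psi_3=0$. If $\psi_1\ne0$, then
\begin{equation}
\label{eq: exp}
\psi=\psi_1\wedge\exp(\eta)\quad\mbox{for every $\eta\in\tw^2H$ with }\psi_3=\psi_1\wedge\eta .
\end{equation}

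\begin{defn}
A {\em spinor with values in $L$} is a nonzero element $\psi\in\tw^{\rm odd}H\otimes V$ that is pure or zero at each point of $X$. Its {\em image} $Y\subset\Sp$ is the closure of the image of the induced rational map. We call $\psi$ {\em degenerate} if $q\cdot\psi=0$ for some $0\ne q\in Q$, and {\em linear} if the linear span of $Y$ is contained in $\Sp$. We write $W(\psi)$ for the coefficient space of $\psi_1$, and put
$$
\gamma(\psi)=\gamma(\psi_1,\psi_3)\in K_{p,1}(X,L).
$$
\end{defn}

The class $\gamma(\psi)$ has rank at most $p+3$. Being degenerate and being linear are $G$--invariant properties.

\begin{lemma}
\label{lemma: degenerate}
Let $\psi$ be a spinor with values in $L$ such that $\psi_1\ne0$. Suppose that $0\ne u\in H^\vee$ and $h\in H$ satisfy $i_u\psi_1=0$ and $h\wedge\psi_1+i_u\psi_3=0$. Then $\psi$ is degenerate.
\end{lemma}

\proof
At a general point of $X$, write $\psi$ as in (\ref{eq: exp}). Then $i_u\psi_3=i_u\eta\wedge\psi_1$ and $i_u\psi=i_u\eta\wedge\psi$. Hence $(h,u)\cdot\psi=(h\wedge\psi_1+i_u\psi_3)\wedge\exp(\eta)=0$.
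\endproof

\subsection{The spinor of a vector bundle}
\label{subsec: bundles}

Let $E$ be a vector bundle of rank $r$ with determinant $L$. Let $T\subset H^0(X,E)$ be a subspace of dimension $n=p+3$ that generates $E$ generically, and put $H=T^\vee$. The determinant map is an element $\Delta\in\tw^rH\otimes V$. At a general point $x$ it is the decomposable vector of the subspace $E_x^\vee\subset H$, so it is pure. Put $\psi_T=\Delta$ if $r$ is odd, and $\psi_T=q\cdot\Delta$ for some non-isotropic $q$ if $r$ is even. The image of $\psi_T$ is projectively equivalent to the closure of the image of $X$ in the Grassmannian $\Gr(r,T)$ of $r$--dimensional quotients, in its Pl\"ucker embedding. We call
$$
\gamma(g\psi_T)\in K_{n-3,1}(X,\det E),\qquad g\in G,
$$
the {\em classes of $(E,T)$}. For $r=2$ and $q=(e,t)$ we have $\psi_T=i_tm+e\wedge m$, so that $\gamma(\psi_T)=\pm\gamma_t$.

\begin{lemma}
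\label{lemma: bundles}
Suppose that $2\le r\le n-2$. Then $\psi_T$ is degenerate or linear if and only if the subsheaf $E_T\subset E$ generated by $T$ has $\OO_X$ as a direct summand.
\end{lemma}

\proof
By (S4) we may argue with $\Delta$. The equation $(h,u)\cdot\Delta=0$ splits by degree into $i_u\Delta=0$ and $h\wedge\Delta=0$. The first says that the section $u\in T$ vanishes at a general point, so $u=0$. For $h\ne0$, the second says that the hyperplane $U=\ker h\subset T$ generates a subsheaf $E_U$ of rank $r-1$. In that case $E_T=\OO_X\oplus E_U$. Conversely, a surjection $E_T\to\OO_X$ yields such an $h$. This settles the degenerate case.

If $\psi_T$ is linear, the subspaces $E_x^\vee$ belong to a linear space contained in the Grassmannian. So they contain a fixed $(r-1)$--dimensional subspace of $H$, or lie in a fixed $(r+1)$--dimensional one. As $2\le r\le n-2$, the spinor is degenerate in both cases.
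\endproof

\section{Main results}
\label{section: main}

\begin{thm}
\label{thm: criterion}
Let $\psi$ be a spinor with values in $L$. If $\psi$ is degenerate or linear, then $\gamma(\psi)=0$. The converse holds if $\dim W(\psi)\ge p+2$.
\end{thm}

\proof
If $\psi$ is linear, then $\psi(\xi)$ is pure or zero for every $\xi\in V^\vee$. Hence $\psi_1(\xi)\wedge\psi_3(\xi)=0$, and (\ref{eq: Gamma}) vanishes. Suppose that $(h,u)\cdot\psi=0$ with $(h,u)\neq0$. If $u=0$, then $h$ divides both $\psi_1(\xi)$ and $\psi_3(\xi)$, and we conclude in the same way. If $u\ne0$, we have $i_u\psi_1=0$ and $i_u\psi_3=\psi_1\wedge h$. So the form (\ref{eq: Gamma}) is killed by $i_u$. As it has top degree, it is zero.

Conversely, let $\gamma(\psi)=0$. We apply Lemma \ref{lemma: zero} with $k=3$. If $\dim W(\psi)=p+3$, then $\psi_3=\psi_1\wedge\eta$ with $\eta$ constant. By (\ref{eq: exp}) we get $\psi=\psi_1\wedge\exp(\eta)$, so $\psi$ is linear. If $\dim W(\psi)=p+2$, there are $u\ne0$ and $h$ with $i_u\psi_1=0$ and $i_u\psi_3=\psi_1\wedge h$. Then $\psi$ is degenerate by Lemma \ref{lemma: degenerate}.
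\endproof

\begin{rmk}
{\rm
This contains the nonvanishing statement of \cite[Theorem 3.1]{AN}. In the setting of section \ref{subsec: Voisin}, suppose that $\dim W=p+2$ and $\gamma_t=0$. By Theorem \ref{thm: criterion} and the proof of Lemma \ref{lemma: bundles}, some hyperplane $U\subset T$ generates a subsheaf of rank one. As $\ker d_t=\langle t\rangle$, we have $t\notin U$. So $d_t$ maps $E_U$ isomorphically onto the subsheaf of $L$ generated by $W$. On a curve, with $B$ the base divisor of $W$, this splits the extension $0\to\OO_X(B)\to E\to L(-B)\to0$.
}
\end{rmk}

We now show that, with one exception, the hypothesis on $W(\psi)$ can be achieved by a translation.

\begin{thm}
\label{thm: general}
Let $\psi$ be a spinor with values in $L$ and image $Y$. Then $\gamma(g\psi)\ne0$ for general $g\in G$, unless $\psi$ is degenerate, or $\psi$ is linear, or $Y$ is a rational normal curve of degree at most $p$. In these three cases $\gamma(g\psi)=0$ for all $g$.
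\end{thm}

\proof
There are four steps.

\step{1} {\em Reduction to curves.}
By (\ref{eq: Gamma}), the vanishing of $\gamma(g\psi)$ depends only on the subspace $\psi(V^\vee)$, that is, on the linear span of $Y$. The same is true of degeneracy and linearity. So we may replace $X$ by the normalisation of any irreducible curve in $Y$ with the same span, and $L$ by the pullback of $\OO(1)$.

The last assertion now follows from Theorem \ref{thm: criterion} and from the vanishing of $K_{p,1}(\P^1,\OO(\delta))$ for $\delta\le p$. Suppose from now on that we are in none of the three cases. Then $Y$ is not a point. If $\dim Y\ge2$, cut $Y$ by general hypersurfaces of large degree. Each section is irreducible, and for degree reasons it has the same span as $Y$. We end with a curve of degree $>p$.

Thus we may assume that $Y$ is a curve of some degree $\delta$, that $X$ is its normalisation and that $\deg L=\delta$. We shall prove that
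\begin{equation}
\label{eq: dimW}
\dim W(g\psi)=\min(n,\delta+1)\quad\mbox{for general }g .
\end{equation}
This suffices. Indeed, if $\dim W(g\psi)=\delta+1$, then $Y$ is a rational normal curve, and so $\delta\ge p+1$. Hence $\dim W(g\psi)\ge p+2$ in all cases, and Theorem \ref{thm: criterion} applies.

\step{2} {\em For general $g$, the system $W(g\psi)$ has no base points and maps $X$ birationally onto its image.}
By (S3), a general translate of the curve $Y$ avoids the locus $\psi_1=0$. By (S1), the map in question then sends $x\in Y$ to the line $gN_x\cap H$. So two points $x\ne y$ have the same image only if
\begin{equation}
\label{eq: double}
g(N_x\cap N_y)\cap H\ne0 .
\end{equation}
The group $G$ acts transitively on the quadric in $\P(Q)$, and $\P(H)$ has codimension $n-1$ in this quadric. By (S3), $\dim\P(N_x\cap N_y)\le n-3$. Hence, for fixed $x\ne y$, condition (\ref{eq: double}) has codimension at least two in $G$. As $\dim(Y\times Y)=2$, for general $g$ it holds for only finitely many pairs. This proves the claim.

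\medskip
Replace $\psi$ by a general translate, and write $w=\psi_1$ and $W=W(\psi)$. Then Step 2 applies to $W$, and $\dim W(g\psi)\le\dim W$ for all $g$. Clearly $\dim W\le\min(n,\delta+1)$. Suppose that (\ref{eq: dimW}) fails. Then $\dim W\le\delta$, and there is $0\ne u\in H^\vee$ with $i_uw=0$. Choose a general $u_0\in H^\vee$ and put
$$
s=i_{u_0}w\in W,\qquad v=i_{u_0}i_u\psi_3\in H\otimes V .
$$

\step{3} {\em The coefficients of $v$ lie in $W$.}
Let $u'\in H^\vee$ and $\varepsilon\in\C$. By (S2), the element $w+\varepsilon\,i_{u'}i_{u_0}\psi_3$ is the first component of a translate of $\psi$. So, as a map $H^\vee\to V$, it has rank at most $\dim W$ for all $\varepsilon$. It sends $u$ to $\varepsilon\,i_ui_{u'}i_{u_0}\psi_3$. If $i_ui_{u'}i_{u_0}\psi_3$ were not in $W$, the rank would exceed $\dim W$ for small $\varepsilon\ne0$. Hence $i_{u'}v\in W$ for all $u'$.

\step{4} {\em The spinor is degenerate.}
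At each point of $X$ we can write $\psi_3=w\wedge\eta$. Then
\begin{equation}
\label{eq: v}
i_u\psi_3=i_u\eta\wedge w,\qquad v=(i_{u_0}i_u\eta)\,w-s\,i_u\eta .
\end{equation}
Let $D$ be the divisor of $s$. Let $\overline W\cong W/\langle s\rangle$ be the image of $W$ in $H^0(L|_D)$, and put $a=\dim\overline W$, so that $1\le a<\delta$. By Step 2 and the general position theorem \cite[Chapter III, \S1]{ACGH}, $D$ consists of $\delta$ distinct points, any $a$ of which impose independent conditions on $\overline W$.

By (\ref{eq: v}) there is a function $f:D\to\C$ with $v|_D=f\,w|_D$. Step 3 shows that $f\overline W\subset\overline W$. Suppose that $f$ is not constant. Let $D_1$ be a nonempty level set of $f$, and $D_2$ its complement. Their characteristic functions are polynomials in $f$, so $\overline W$ is the direct sum of its restrictions to $D_1$ and $D_2$. This gives
$$
a=\min(a,|D_1|)+\min(a,|D_2|),
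$$
which is impossible because both sets are nonempty and $\delta>a$.

So $f$ is a constant $\lambda$. The coefficients of $v-\lambda w$ vanish on $D$, and therefore $v-\lambda w=s\,h$ with $h\in H$. Using (\ref{eq: v}) we find
$$
s\,h\wedge w=v\wedge w=-s\,i_u\psi_3 .
$$
Thus $h\wedge w+i_u\psi_3=0$, and $\psi$ is degenerate by Lemma \ref{lemma: degenerate}. This contradiction proves (\ref{eq: dimW}).
\endproof

\begin{thm}
\label{thm: bundles}
Let $E$ be a vector bundle of rank $r\ge2$ on $X$, generically generated by a subspace $T\subset H^0(X,E)$ of dimension $n\ge r+2$. The general class of $(E,T)$ in $K_{n-3,1}(X,\det E)$ is nonzero if and only if
\begin{enumerate}
\item[(i)] the subsheaf generated by $T$ has no direct summand $\OO_X$, and
\item[(ii)] the closure of the image of $X$ in $\Gr(r,T)$ is not a rational normal curve of degree at most $n-3$.
\end{enumerate}
\end{thm}

\proof
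Apply Theorem \ref{thm: general} to $\psi_T$, and use Lemma \ref{lemma: bundles}.
\endproof

\begin{cor}
\label{cor: main}
Let $E$ be a globally generated bundle with $2\le\rk E\le h^0(E)-2$. Suppose that $E$ has no trivial summand and is not the pullback of a bundle on $\P^1$; both conditions hold if $E$ is indecomposable. Then
$$
K_{j,1}(X,\det E)\ne0\qquad\mbox{for }1\le j\le h^0(E)-3 .
$$
\end{cor}

\proof
Take $T=H^0(X,E)$. Then (i) holds. The bundle $E$ is pulled back from the image of $X$ in $\Gr(r,T)$, so (ii) holds as well.
\endproof

\begin{ex}
{\rm
The range is optimal for all $2\le r\le n-2$. On an elliptic curve there is an indecomposable bundle $E$ of rank $r$ and degree $n$ \cite{Atiyah}. It is semistable of slope $>1$, hence globally generated with $h^0(E)=n$. Its determinant embeds the curve as an elliptic normal curve of degree $n$, for which $K_{n-2,1}=0$.

None of the hypotheses on the rank or on pullbacks can be dropped. The bundles $\OO(1)$ and $T_{\P^{n-1}}(-1)$ on $\P^{n-1}$ have ranks $1$ and $n-1$, and their determinant has no syzygies. For $E=\OO_{\P^1}(1)^{\oplus r}$ with $r\ge3$ we have $K_{2r-3,1}(\P^1,\OO(r))=0$. Finally, a trivial summand increases $h^0(E)$ without changing $\det E$.
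}
\end{ex}

The next result shows that Corollary \ref{cor: main} cannot be obtained from the constructions of Green--Lazarsfeld, Koh--Stillman or Voisin, whatever auxiliary bundles one uses.

\begin{prop}
\label{prop: new}
Let $\dim T=n$ and $3\le r\le n-3$. Let $X$ be either $\Gr(r,T)$ or a smooth curve that is a complete intersection of cubic hypersurfaces in $\Gr(r,T)$, and let $L=\OO_X(1)$. For $\max(r,n-r)\le j\le n-3$ the group $K_{j,1}(X,L)$ is nonzero, and all its nonzero elements have rank at least $j+3$.
\end{prop}

\proof
The Pl\"ucker ring $A$ is Cohen--Macaulay, so the section ring of the curve agrees with $A$ in degrees $\le2$. It is therefore enough to treat the Grassmannian. Nonvanishing follows from Corollary \ref{cor: main}, applied to the universal quotient bundle.

Suppose that there is a nonzero class of rank $\le j+2$. Consider the subspaces $W\subset\tw^rT$ of dimension $j+2$ for which the space of Koszul cycles in $\tw^jW\otimes V$ is larger than $\tw^{j+1}W$. They form a nonempty, closed, $GL(T)$--stable subset of a Grassmannian. By Borel's fixed point theorem we may take $W$ to be stable under a Borel subgroup. Then $W$ is spanned by the Pl\"ucker coordinates indexed by a set $I$ of Young diagrams in the $r\times(n-r)$ rectangle, and $I$ is closed under passing to subdiagrams.

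The Koszul homology $H_j(W;A)$ is nonzero, so the ideal $WA$ has grade at most two. Hence the base locus of $W$ has codimension at most two. The coordinates indexed by $\emptyset$, $(1)$, $(2)$, $(1,1)$ cut out the union of the Schubert varieties of codimension three. So $I$ does not contain both $(2)$ and $(1,1)$, and it consists only of rows or only of columns. This gives $j+2=|I|\le\max(r,n-r)+1$, a contradiction.
\endproof

We turn to the converse, which is the analogue for rank $p+3$ of \cite[Theorem 3.4]{AN}. An effective divisor $B'$ gives an injection $K_{p,1}(X,L)\to K_{p,1}(X,L(B'))$, because the functor $C_p$ preserves injections.

\begin{thm}
\label{thm: converse}
Let $\alpha\in K_{p,1}(X,L)$ be represented in $\tw^pW\otimes V$ with $\dim W=p+3$. Let $B$ be the fixed divisor of $W$, and put $b=\lfloor p/2\rfloor$. Then the image of $\alpha$ in $K_{p,1}(X,L(bB))$ is the class of a spinor with values in $L(bB)$. In particular, if $W$ has no fixed divisor, then $\alpha$ itself is the class of a spinor.
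\end{thm}

\proof
As in section \ref{subsec: forms}, write $\alpha=\gamma(w,\omega)$ with $H=W^\vee$, $\omega\in\tw^3H\otimes V$ and $w\wedge\omega=0$ on $X$. Over the function field we have $\omega=w\wedge\eta$ for some $\eta\in\tw^2H\otimes\C(X)$. The rational section
$$
\psi'=w\wedge\exp(\eta)
$$
of $\tw^{\rm odd}H\otimes L$ does not depend on the choice of $\eta$. It is pure at a general point, and $\psi'_1=w$, $\psi'_3=\omega$.

We bound its poles. Let $Z$ be a prime divisor with local equation $z$, and let $a\ge0$ be its multiplicity in $B$. Over the local ring $\OO_{X,Z}$ we have $w=z^aw_0$, where $w_0$ is part of a basis of $H\otimes\OO_{X,Z}$. Since $w_0\wedge\omega=0$, we can write $\omega=w_0\wedge\eta_0$ with $\eta_0$ regular. Therefore
\begin{equation}
\label{eq: poles}
\psi'_{2j+1}=z^{-a(j-1)}\,w_0\wedge\eta_0^j/j!\,.
\end{equation}
This is zero unless $2j+1\le p+3$, that is, unless $j-1\le b$. Let $s$ be the canonical section of $\OO_X(B)$. Then $\psi=s^b\psi'$ has no poles, and $\gamma(\psi)=\gamma(s^bw,s^b\omega)$ is the image of $\alpha$.
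\endproof

\begin{ex}
{\rm
The twist by $bB$ is optimal for every $p\ge2$. Let $X\to\P(H)$ be the projective bundle whose fibre over a line $\ell\subset H$ is $\P(\ell\oplus(\ell\wedge\tw^2H))$. Let $L=\OO_X(1)$, let $w$ and $\omega$ be the tautological sections, and put $\alpha=\gamma(w,\omega)$. The fixed divisor of $W$ is the prime divisor $B=\{w=0\}$. The quadrics occurring in $w\wedge\omega$ are linearly independent. So by (\ref{eq: Gamma}), any subspace $W'$ such that $\alpha$ is represented in $\tw^pW'\otimes V$ contains $W$, and this remains true if $V$ is enlarged.

Suppose that $\alpha$ becomes $\gamma(\psi)$ after twisting by an effective divisor $B'$ with canonical section $s'$. Then $W(\psi)=s'W$, and after an automorphism of $H$ we have $\psi_1=s'w$. Lemma \ref{lemma: zero} gives $\psi_3=s'(c\,\omega+w\wedge\eta_1)$ with constants $c\ne0$ and $\eta_1$. Hence $\psi=s'w\wedge\exp(c\eta+\eta_1)$. At a general point of $B$, the form $\eta_0$ is a general element of $\tw^2(H/\ell)$, so $w_0\wedge\eta_0^{b+1}\ne0$. By (\ref{eq: poles}), the regularity of $\psi_{2b+3}$ forces $B'\ge bB$.
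}
\end{ex}

For rank two bundles one can also ask how many independent classes the construction provides. In the notation of section \ref{subsec: Voisin}, let
$$
R=\{[t]\in\P(T):\dim\ker d_t\ge2\}.
$$
This is the resonance locus of \cite{AFPRW}. It is the union of the {\em subpencils} of $T$, that is, of the pencils that generate a subsheaf of rank one.

\begin{thm}
\label{thm: injective}
Let $E$ be a rank two bundle with determinant $L$, and let $T\subset H^0(X,E)$ have dimension $n=p+3$. Suppose that $\dim R\le2$. Then $\nu$ is injective if and only if no three independent sections of $T$ generate a subsheaf of rank one. In that case
$$
\dim K_{p,1}(X,L)\ge\binom{2p+1}{p-1}.
$$
\end{thm}

\proof
Suppose that a three--dimensional subspace $A\subset T$ generates a subsheaf of rank one, and let $0\ne t\in A$. Then $i_tm(\xi)\in A^\perp$ and $m(\xi)\in A^\perp\wedge T^\vee$. Each term of (\ref{eq: Voisin}) has $p+1$ factors in the $p$--dimensional space $A^\perp$, so $\gamma_t=0$.

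Suppose now that there is no such $A$. Then $\dim\ker d_t\le2$ for all $t\ne0$. We compare two spectral sequences using Bott's theorem, in the spirit of \cite{AFPRW}.

\step{1}
On $\P=\P(T)$, the formula $\xi\mapsto i_tm(\xi)$ defines a map $V^\vee\otimes\OO_\P\to\Omega^1_\P(2)$. Its cokernel ${\cal F}$ is supported on $R$ and is locally generated by one element. View this map as a complex in homological degrees $1$ and $0$. Let ${\cal C}$ be its Schur complex for the partition $(p,1)$, a direct summand of its $(p+1)$--st tensor power \cite[\S2.4]{Weyman}. The term ${\cal C}_j$ is a direct sum of bundles $S_\mu(\Omega^1_\P(2))$ with $\mu\subset(p,1)$ and $|\mu|=p+1-j$. The extreme terms are
$$
{\cal C}_0=S_{(p,1)}(\Omega^1_\P(2)),\qquad
{\cal C}_{p+1}=S_{(2,1^{p-1})}V^\vee\otimes\OO_\P=C_p(V)^\vee\otimes\OO_\P .
$$
Let ${\cal H}_j$ be the homology sheaves. We have ${\cal H}_0=S_{(p,1)}{\cal F}=0$, because the symmetric group acts trivially on the tensor powers of a cyclic module. Outside $R$, the two--term complex is locally homotopy equivalent to a bundle in degree one. So ${\cal H}_j$ is supported on $R$ for $1\le j\le p$. As $\dim R\le2$ and $\dim\P=p+2$, we get $H^{j+2}(\P,{\cal H}_j(-n))=0$ for all $j$. Therefore
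$$
{\mathbb H}^2(\P,{\cal C}(-n))=0 .
$$

\step{2}
By Bott's theorem \cite[\S4.1]{Weyman}, the cohomology of $S_\mu(\Omega^1_\P(2))(-n)$ is read off from the sequence
$$
(|\mu|-1,\ \mu_1+p+1,\ \mu_2+p,\ p-1,\ldots,1,0).
$$
If an entry is repeated, all cohomology vanishes. Otherwise there is one nonzero group, in degree the number of inversions. It equals $S_\lambda T^\vee$, where $\lambda+(n-1,\ldots,0)$ is the decreasing rearrangement.

For $1\le|\mu|\le p$ there is a repetition. For $\mu=(p,1)$ we get $H^2=S^{p-1}T^\vee$, and for $\mu=\emptyset$ we get $H^{p+2}=\det T$. So the spectral sequence of the terms of ${\cal C}(-n)$ has a single differential
$$
\partial:C_p(V)^\vee\otimes\det T\to S^{p-1}T^\vee ,
$$
whose cokernel is ${\mathbb H}^2(\P,{\cal C}(-n))$. By Step 1, its transpose $\partial^\vee:S^{p-1}T\otimes\det T\to C_p(V)$ is injective.

\step{3}
As maps to $C_p(V)$, both $\partial^\vee$ and $\nu$ are defined for every linear map $d:\tw^2T\to V$, and they are functorial in $V$. So each is the composition of $C_p(d)$ with a $GL(T)$--equivariant map
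$$
S^{p-1}T\otimes\det T=S_{(p,1^{p+2})}T\longrightarrow C_p(\tw^2T).
$$
The target is a summand of $\tw^p(\tw^2T)\otimes\tw^2T$. The only hook occurring in $\tw^p(\tw^2T)$ is $(p,1^p)$, with multiplicity one \cite[\S2.3]{Weyman}. By Pieri's rule, there is at most one such equivariant map up to a scalar. The one that defines $\nu$ is nonzero, since (\ref{eq: Voisin}) does not vanish for general skew forms. Hence $\partial^\vee$ is a scalar multiple of $\nu$, and $\nu$ is injective.
\endproof

\begin{rmk}
{\rm
The bound is attained by $X=\Gr(2,T)$, where $R$ is empty and $K_{p,1}\cong S_{(p,1^{p+2})}T$ \cite{JPW}. For the rank two Lazarsfeld--Mukai bundle on a general $K3$ surface of genus $2p+2$, the isomorphism $S^{p-1}T\cong K_{p,1}$ was known; see \cite{Kemeny1}, and compare \cite{Voisin}. We do not know whether the hypothesis $\dim R\le2$ can be removed from Theorem \ref{thm: injective}.
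}
\end{rmk}

\end{document}
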